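\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\rst}{\mathbin{\upharpoonright}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\ITP}{\operatorname{ITP}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the super tree property at $\aleph_{\omega+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hachtman and Sinapova proved that the super tree property (ITP) holds at the successor of a limit of $\omega$ many supercompact cardinals, and that it can be forced at $\aleph_{\omega+1}$. We derive both theorems from one short argument about generic elementary embeddings. It shows that the ordinary full support iteration of Levy collapses already forces ITP at $\aleph_{\omega+1}$.
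\end{abstract}

\maketitle

\section{Introduction}

Many large cardinal properties split into inaccessibility and a compactness principle that also makes sense at successor cardinals. For weak compactness this principle is the tree property. Jech \cite{Jech} found the counterpart for strong compactness, now called the strong tree property, and Magidor \cite{Magidor74} found the one for supercompactness, the super tree property or $\ITP$. Wei{\ss} \cite{Weiss} formulated these principles for small cardinals and showed that $\ITP$ can hold at $\aleph_2$.

Successors of singular cardinals have called for their own methods. The results leading up to our subject are these:
\begin{enumerate}
\item (Magidor--Shelah, 1996 \cite{MS}) The successor of a singular limit of strongly compact cardinals has the tree property. From a hypothesis beyond a huge cardinal, $\aleph_{\omega+1}$ can have it too.
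\item (Sinapova, 2012 \cite{Sinapova}; Neeman, 2014 \cite{Neeman}) For $\aleph_{\omega+1}$, it is enough to start with $\omega$ many supercompact cardinals.
\item (Fontanella, 2014 \cite{Fontanella}) These results extend to the strong tree property.
\end{enumerate}
Hachtman and Sinapova then reached $\ITP$.

\begin{theorem}[Hachtman--Sinapova \cite{HS}]\label{main}
Let $\nu$ be the supremum of supercompact cardinals $\kappa_0<\kappa_1<\cdots$, and let $\mu=\nu^+$.
\begin{enumerate}
\item $\ITP$ holds at $\mu$.
\item In some forcing extension, $\mu=\aleph_{\omega+1}$ and $\ITP$ holds at $\mu$.
\end{enumerate}
\end{theorem}

Most of their work goes into part (2). They take the $\kappa_n$ to be indestructible and, following Neeman, argue by contradiction that some singular $\rho<\kappa_0$ is a suitable cardinal to collapse to $\omega$. This means handling names for lists for every $\rho$ at once. The names are organized into systems of relations, and a branch preservation lemma is applied twice, the second time after deleting the ground model branches. Lists on $\mathcal P_\mu(\lambda)$ need in addition an auxiliary collapse of $\lambda$, which is removed by an approximation lemma. Adkisson's later treatment (\cite[Theorem 4.6]{Adkisson}; see also \cite{Adkisson26}) covers a wide class of forcings, and it too relies on indestructibility and on the choice of $\rho$.

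The proof given here uses none of these devices. We show that $\ITP$ at $\nu^+$ follows from the existence of enough generic embeddings added by closed forcing (Theorem~\ref{general}). Part (1) is the case of trivial forcing. Part (2) follows because Magidor's model for stationary reflection \cite{Magidor82} has such embeddings:

\begin{theorem}\label{collapse}
With $\kappa_n$ and $\mu$ as above, the full support iteration of
\[
\Col(\omega,{<}\kappa_0),\quad \Col(\kappa_0,{<}\kappa_1),\quad \Col(\kappa_1,{<}\kappa_2),\quad\dots
\]
forces that $\mu=\aleph_{\omega+1}$ and that $\ITP$ holds at $\mu$.
\end{theorem}

Several ideas in the proof come from earlier work. The plan of narrowing the levels with one large cardinal and finding branches with a second is from \cite{MS}. The choice of the top node, the pullback of branches, and the final step above their splitting are from \cite{HS}. Our use of mutual genericity is a two-copy version of the one in \cite[Lemma 3.3]{Neeman}. Generic embeddings have been used before to find branches once the levels are narrow; see \cite{Neeman, LH}. The new point is that the narrowing itself can be done with an embedding added by countably closed forcing, so that there is no $\rho$ to choose. This is Lemma~\ref{narrow}. Its tree of conditions is modeled on the one Magidor and Shelah use to show that closed forcing adds no branches to $\nu^+$-trees.

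Section 2 collects definitions and textbook facts. Section 3 contains the main argument, and Section 4 applies it to the Levy collapses. We end with two questions.

\section{Preliminaries and notation}

For a family of sets $A$ and a set $z$, put $A\rst z=\{a\cap z\mid a\in A\}$.

\begin{definition}
Let $\mu$ be regular and uncountable, and let $\lambda\geq\mu$. A \emph{$\mathcal P_\mu(\lambda)$-list} is a sequence $d=\la d_z\mid z\in\mathcal P_\mu(\lambda)\ra$ with $d_z\subseteq z$. Its \emph{levels} are the sets
\[
\Lev_d(z)=\{d_w\cap z\mid z\subseteq w\in\mathcal P_\mu(\lambda)\},
\]
and it is \emph{thin} if they all have size less than $\mu$. An \emph{ineffable branch} is a set $b\subseteq\lambda$ such that $d_z=b\cap z$ for stationarily many $z$. We say \emph{$\ITP$ holds at $\mu$} if, for every $\lambda\geq\mu$, every thin $\mathcal P_\mu(\lambda)$-list has an ineffable branch.
\end{definition}

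The club filter on $\mathcal P_\mu(\lambda)$ is $\mu$-complete, and a club contains the union of each of its nonempty $\subseteq$-directed subsets of size less than $\mu$ \cite[Chapter 8]{JechBook}.

Stronger conditions are smaller, and a poset is $\gamma$-closed if every descending sequence of length less than $\gamma$ has a lower bound. So in a $\chi^+$-closed extension, every subset of $V$ of size at most $\chi$ belongs to $V$. If $H_0\times H_1$ is generic for a product, then every set of ordinals in $V[H_0]\cap V[H_1]$ belongs to $V$. We also use the absorption property of the collapse; see \cite[Section 14]{Cummings}.

\begin{fact}\label{absorb}
Let $\gamma$ be regular, let $\tau=\tau^{<\gamma}>\gamma$, and let $\mathbb T$ be a separative $\gamma$-closed poset of size at most $\tau$. Then $\mathbb T\times\Col(\gamma,\tau)$ and $\Col(\gamma,\tau)$ have isomorphic Boolean completions.
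\end{fact}

\begin{definition}\label{embeddings}
A limit cardinal $\nu$ \emph{has closed generic embeddings} if, for all infinite cardinals $\chi<\nu$ and $\theta$, some $\chi^+$-closed poset forces that there is an elementary $j:V\to N$, with $N$ transitive, such that
\[
\crit(j)>\chi,\qquad j(\nu)>\theta,\qquad j[\theta]\in N.
\]
\end{definition}

Here $j[X]$ is the pointwise image of $X$. As usual $j$ is definable in the extension, and we fix a name for it along with the poset. If $X\in V$ has size at most $\theta$, then $j[X]$ belongs to $N$ and has size less than $j(\nu)$ there. Indeed, if $f$ maps $\theta$ onto $X$, then $j(f)$ maps $j[\theta]$, a set of order type $\theta$, onto $j[X]$.

\section{ITP at the successor of a singular from generic embeddings}

\begin{theorem}\label{general}
Suppose that $\nu$ is singular of cofinality $\omega$ and has closed generic embeddings. Then $\ITP$ holds at $\mu=\nu^+$.
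\end{theorem}

\begin{proof}
Let $d$ be a thin list on $P=\mathcal P_\mu(\lambda)$. Fix infinite cardinals $\nu_n<\nu$ with supremum $\nu$, and write each level as
\[
\Lev_d(z)=\bigcup_{n<\omega}T^n_z,\qquad |T^n_z|\leq\nu_n.
\]

Apply Definition~\ref{embeddings} to $\omega$ and $|P|$, obtaining an $\omega_1$-closed poset $\mathbb Q$ that adds an embedding $i:V\to M$. In the extension let $y=\bigcup i[P]$. If $C\in V$ is club in $P$, then in $M$ the set $i[C]$ is a directed subset of $i(C)$ of size less than $i(\mu)$, and its union is $y$. Hence
\begin{equation}\label{club}
y\in i(C)\quad\text{for every club $C\subseteq P$ in $V$.}
\end{equation}
In particular $y\in i(P)$. Let $\dot e$ name $e=i(d)_y$. For each $z\in P$ we have $i(z)\subseteq y$, so it is forced that
\begin{equation}\label{level}
\dot e\cap i(z)\in i(\Lev_d(z))=\bigcup_{n<\omega}i(T^n_z).
\end{equation}
From now on $\Vdash$ is the forcing relation of $\mathbb Q$ over $V$. For $q\in\mathbb Q$ and $n<\omega$, define in $V$
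\[
S^n_q=\{w\in P\mid\text{some $q'\leq q$ forces }\dot e\cap i(w)\in i(T^n_w)\}.
\]

\begin{lemma}\label{narrow}
There are $q^*\in\mathbb Q$ and $n<\omega$ with the following property. Whenever $X$ is a set of at most $\nu$ conditions below $q^*$ and $z\in P$, there is $w\supseteq z$ in $P$ such that $w\in S^n_q$ for all $q\in X$.
\end{lemma}

\begin{proof}
Otherwise, fix a counterexample $X(q,n)$, $z(q,n)$ for every pair $(q,n)$. Take any condition $q_0$, and set
\[
X_0=\{q_0\},\qquad X_{n+1}=\bigcup_{q\in X_n}X(q,n).
\]
Each $X_n$ has size at most $\nu$, so $w=\bigcup\{z(q,n)\mid n<\omega,\ q\in X_n\}$ belongs to $P$. Given $q_n\in X_n$, we have $w\supseteq z(q_n,n)$, so we can choose $q_{n+1}\in X(q_n,n)$ with $w\notin S^n_{q_{n+1}}$. That is, $q_{n+1}\Vdash\dot e\cap i(w)\notin i(T^n_w)$. The $q_n$ are descending, and a lower bound for them contradicts \eqref{level}.
\end{proof}

Fix such $q^*$ and $n$. Write $\chi=\nu_n$, $T_z=T^n_z$, $T=\la T_z\mid z\in P\ra$ and $S_q=S^n_q$.

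Apply Definition~\ref{embeddings} again, now to $\chi$ and $|P|+|\mathbb Q|$, obtaining a $\chi^+$-closed poset $\mathbb R$. Let $H$ be $\mathbb R$-generic over $V$, and let $j:V\to N$ be the resulting embedding. In $N$, the set $\{j(q)\mid q\leq q^*\}$ has size less than $j(\nu)$, and $\bigcup j[P]\in j(P)$. So Lemma~\ref{narrow} and elementarity give $u\in j(P)$ such that
\[
j(z)\subseteq u\ \text{ for all }z\in P,\qquad u\in j(S_q)\ \text{ for all }q\leq q^*.
\]
In $V[H]$, define
\[
B^H=\{j^{-1}[t]\mid t\in j(T)_u\},\qquad A^H_z=\Lev_d(z)\cap(B^H\rst z)\quad(z\in P).
\]
Then $B^H$ is a family of at most $j(\chi)=\chi$ subsets of $\lambda$. Each $A^H_z$ is a subset of $V$ of size at most $\chi$, and so it belongs to $V$.

\begin{lemma}\label{capture}
For every $z\in P$, $q^*\Vdash\dot e\cap i(z)\in i(A^H_z)$.
\end{lemma}

\begin{proof}
Let $q\leq q^*$; we find an extension of $q$ that forces this. By Lemma~\ref{narrow} there is $x\supseteq z$ in $S_q$. Take $q'\leq q$ forcing $\dot e\cap i(x)\in i(T_x)$.

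We claim that
\[
j(T_x)\cap\bigl(j(T)_u\rst j(x)\bigr)\subseteq j(A^H_x).
\]
Since $|T_x|<\crit(j)$, a member of the left side has the form $j(s)=t\cap j(x)$ with $s\in T_x$ and $t\in j(T)_u$. Then $s=j^{-1}[t]\cap x$, so $s\in A^H_x$, as claimed.

We also have $j(x)\subseteq u\in j(S_{q'})$. So by elementarity of $j$, there is $w\in S_{q'}$ with
\[
x\subseteq w\quad\text{and}\quad T_x\cap(T_w\rst x)\subseteq A^H_x.
\]
Take $q''\leq q'$ forcing $\dot e\cap i(w)\in i(T_w)$. Then $q''$ forces $\dot e\cap i(x)$ into both $i(T_x)$ and $i(T_w\rst x)$, and hence into $i(A^H_x)$. As $A^H_x\rst z\subseteq A^H_z$, it forces $\dot e\cap i(z)\in i(A^H_z)$.
\end{proof}

To replace $B^H$ by a family in $V$, we carry out this construction twice. Let $H_0\times H_1$ be generic over $V$ for the $\chi^+$-closed poset $\mathbb R\times\mathbb R$, form $B^{H_0}\in V[H_0]$ and $B^{H_1}\in V[H_1]$, and put
\[
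B=B^{H_0}\cap B^{H_1}.
\]
By mutual genericity $B\subseteq V$, and so $B\in V$ by closure. Choose $z_0\subseteq\lambda$ of size at most $\chi$ on which any two distinct members of $B^{H_0}\cup B^{H_1}$ differ. By closure again, $z_0\in P$, and $|B|\leq\chi$ in $V$. For $z\supseteq z_0$ in $P$, the choice of $z_0$ gives $A^{H_0}_z\cap A^{H_1}_z\subseteq B\rst z$. Applying Lemma~\ref{capture} to $H_0$ and to $H_1$, we conclude that
\begin{equation}\label{ground}
q^*\Vdash\dot e\cap i(z)\in i(B)\rst i(z)\quad\text{for all $z\supseteq z_0$ in $P$.}
\end{equation}
This is a statement in $V$ about $B$ and $z_0$, and we have no further use for $\mathbb R$.

Now force with $\mathbb Q$ below $q^*$. By \eqref{ground}, for each $z\supseteq z_0$ in $P$ some $b\in i(B)$ agrees with $e$ on $i(z)$. Distinct members of $i(B)$ differ on $i(z_0)$, so $b$ does not depend on $z$. These sets $i(z)$ have union $y$, and therefore $i(d)_y=e=b\cap y$. In other words $y\in i(D)$, where
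\[
D=\bigcup_{b\in B}\{z\in P\mid d_z=b\cap z\}\in V.
\]
By \eqref{club} and elementarity, $D$ meets every club of $V$. So $D$ is stationary in $V$. Since $|B|<\mu$, one of the sets in the union is stationary, and the corresponding $b$ is an ineffable branch through $d$.
\end{proof}

A limit of supercompact cardinals has closed generic embeddings, witnessed by the trivial poset. This proves Theorem~\ref{main}(1).

\section{ITP at $\aleph_{\omega+1}$}

We now prove Theorem~\ref{collapse}, and with it Theorem~\ref{main}(2). Let $G$ be generic for the iteration, and let $G_n$ be its restriction to the stages up to and including the Levy collapse of $\kappa_n$. Then $V[G_n]$ is an extension by a forcing of size $\kappa_n$, and it satisfies $\kappa_n=\aleph_{n+1}$. In $V[G_n]$ the remaining forcing is a full support iteration of separative $\kappa_n$-directed closed posets, so it is itself separative and $\kappa_n$-directed closed.

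It follows that $\kappa_n=\aleph_{n+1}$ and $\nu=\aleph_\omega$ in $V[G]$. If $\mu$ were collapsed, it would have cofinality less than some $\kappa_n$ in $V[G]$. By closure the same would hold in $V[G_n]$, which is impossible for a forcing of size $\kappa_n$. So $\mu=\aleph_{\omega+1}$ in $V[G]$.

It remains to produce the embeddings. This is the usual lifting argument, as in \cite{Magidor82}, and we give the details.

\begin{lemma}\label{lift}
Let $n<\omega$ and let $\theta$ be a cardinal. In $V[G]$, some $\kappa_n$-closed poset adds an elementary embedding $j$ of $V[G]$ into a transitive class containing $j[\theta]$, with $\crit(j)=\kappa_{n+1}$ and $j(\kappa_{n+1})>\theta$.
\end{lemma}

\begin{proof}
Put $\gamma=\kappa_n$, $\kappa=\kappa_{n+1}$ and $W=V[G_n]$. Write $V[G]=W[g][h]$, where $g$ is generic for $\Col(\gamma,{<}\kappa)$ and $h$ is generic for the tail $\mathbb T=\dot{\mathbb T}_g$ of the iteration. Increasing $\theta$, assume that $\theta>\kappa$ and $\dot{\mathbb T}\in H_\theta^W$. Small forcing preserves supercompactness, so in $W$ there is $j:W\to N$ with critical point $\kappa$, $j(\kappa)>\theta$ and ${}^\theta N\subseteq N$. We have
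\[
j(\Col(\gamma,{<}\kappa))=\Col(\gamma,{<}\kappa)\times\mathbb S,\qquad\text{where }\mathbb S=\Col(\gamma,[\kappa,j(\kappa))).
\]
In $N[g]$, the poset $\mathbb T$ is $\gamma$-closed and has size less than the inaccessible $j(\kappa)$. By Fact~\ref{absorb}, applied there to one coordinate of $\mathbb S$, the posets $\mathbb T\times\mathbb S$ and $\mathbb S$ are equivalent in $N[g]$.

Let $K$ be $\mathbb S$-generic over $V[G]$. Then $h\times K$ is generic over $N[g]$. So $N[g][h\times K]=N[g^*]$ for some $g^*\supseteq g=j[g]$ that is $j(\Col(\gamma,{<}\kappa))$-generic over $N$, and $j$ lifts to $j:W[g]\to N[g^*]$. The set
\[
j[h]=\{j(\dot t)_{g^*}\mid\dot t\in\dom(\dot{\mathbb T}),\ \dot t_g\in h\}
\]
belongs to $N[g^*]$, where it is a directed subset of $j(\mathbb T)$ of size less than $j(\kappa)$. Thus it has a lower bound $m$. Forcing over $V[G][K]$ with $j(\mathbb T)$ below $m$ gives a generic $h^*\supseteq j[h]$, and $j$ lifts to $j:V[G]\to N[g^*][h^*]$.

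Finally we check closure. The models $N$, $W$, $V[G]$ and $V[G][K]$ have the same sequences of ordinals of length less than $\gamma$. So $\mathbb S$ is $\gamma$-closed in $V[G]$, and $N[g^*]$ is closed under ${<}\gamma$-sequences in $V[G][K]$. The latter makes $j(\mathbb T)$ $\gamma$-closed in $V[G][K]$. Hence the two-step forcing that adds $K*h^*$ is $\gamma$-closed in $V[G]$.
\end{proof}

Given $\chi<\nu$ and $\theta$, apply the lemma with $n$ such that $\chi<\kappa_n$. This shows that $\aleph_\omega$ has closed generic embeddings in $V[G]$. By Theorem~\ref{general}, $\ITP$ holds at $\aleph_{\omega+1}$ in $V[G]$, and Theorem~\ref{collapse} is proved. \qed

\section{Open problems}

We used the fact that $i[P]\in M$ to obtain \eqref{club}. An embedding given by strong compactness provides only a small set covering $i[P]$, so our argument does not settle the following.

\begin{question}
Must $\ITP$ hold at the successor of a singular limit of strongly compact cardinals?
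\end{question}

Adkisson \cite{Adkisson26} obtains $\ITP$ at any prescribed countable initial segment of the successors of singular cardinals. One step there is to find a single $\rho$ that works for all of them. Since Theorem~\ref{general} involves no such choice, longer iterations of Levy collapses are a natural approach to the next question.

\begin{question}
Can $\ITP$ hold at the successor of every singular cardinal?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adkisson} W. Adkisson, \emph{The strong and super tree properties at successors of singular cardinals}, J. Symb. Log. \textbf{89} (2024), 1251--1283.

\bibitem{Adkisson26} W. Adkisson, \emph{Strong tree properties along many segments of successors of singulars}, arXiv:2608.07689, 2026.

\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

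\bibitem{Fontanella} L. Fontanella, \emph{The strong tree property at successors of singular cardinals}, J. Symb. Log. \textbf{79} (2014), 193--207.

\bibitem{HS} S. Hachtman and D. Sinapova, \emph{The super tree property at the successor of a singular}, Israel J. Math. \textbf{236} (2020), 473--500; arXiv:1806.00820.

\bibitem{Jech} T. Jech, \emph{Some combinatorial problems concerning uncountable cardinals}, Ann. Math. Logic \textbf{5} (1973), 165--198.

\bibitem{JechBook} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{LH} C. Lambie-Hanson, \emph{Narrow systems revisited}, Bull. Lond. Math. Soc. (2024); arXiv:2304.02132.

\bibitem{Magidor74} M. Magidor, \emph{Combinatorial characterization of supercompact cardinals}, Proc. Amer. Math. Soc. \textbf{42} (1974), 279--285.

\bibitem{Magidor82} M. Magidor, \emph{Reflecting stationary sets}, J. Symb. Log. \textbf{47} (1982), 755--771.

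\bibitem{MS} M. Magidor and S. Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic \textbf{35} (1996), 385--404.

\bibitem{Neeman} I. Neeman, \emph{The tree property up to $\aleph_{\omega+1}$}, J. Symb. Log. \textbf{79} (2014), 429--459.

\bibitem{Sinapova} D. Sinapova, \emph{The tree property at $\aleph_{\omega+1}$}, J. Symb. Log. \textbf{77} (2012), 279--290.

\bibitem{Weiss} C. Wei{\ss}, \emph{The combinatorial essence of supercompactness}, Ann. Pure Appl. Logic \textbf{163} (2012), 1710--1717.

\end{thebibliography}

\end{document}
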